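# A short proof of the equivariant spectral decomposition theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marty proved that every quasi-Lyapunov cohomology class of a flow on a compact manifold admits an equivariant Lyapunov function on the associated abelian cover, and that the converse holds for integral classes. We give a short, self-contained proof of the strongest form of this theorem, treating integral and real classes at once. We take a longest-path potential on a finite graph, interpolate it, average it along the flow, and form a generic convex combination of the resulting functions.

## 1. The theorem

Let $M$ be a compact connected topological manifold, possibly with boundary. Let $\varphi$ be a continuous flow on $M$, and let $\alpha\in H^1(M,\mathbb R)$. Put $\Gamma=\alpha(H_1(M,\mathbb Z))\subset\mathbb R$, and let $\pi\colon N\to M$ be the associated covering. Its deck group is $\Gamma$, and we write the action as $x\mapsto\gamma x$. Lift the flow to $N$, and give $N$ a $\Gamma$-invariant metric $d$ that agrees on small balls with a metric of $M$. A function $f$ is *equivariant* if $f(\gamma x)=f(x)+\gamma$.

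We use the definitions of [M]. Fix $T>0$. An *$\varepsilon$-pseudo-orbit* from $x$ to $y$ is a finite sequence of orbit arcs of positive duration, starting at $x$ and ending at $y$. All arcs but the last have duration at least $T$, and each arc starts at distance less than $\varepsilon$ from the end of the previous one. Write $x\rightsquigarrow y$ if there is such a pseudo-orbit for every $\varepsilon>0$. The *recurrent set* is $R=\{x\in N: x\rightsquigarrow x\}$. It splits into *recurrence classes* under the relation $x\rightsquigarrow y\rightsquigarrow x$.

A continuous function $f\colon N\to\mathbb R$ is

- *pre-Lyapunov* if $x\rightsquigarrow y$ implies $f(x)\ge f(y)$;
- *Lyapunov* if it is constant on each recurrence class, takes different values on different classes, and is strictly decreasing along each orbit outside $R$;
- *strongly Lyapunov* if it is pre-Lyapunov, takes different values on different classes, and satisfies $f(x)>f(y)$ whenever $x\rightsquigarrow y$ and $y\not\rightsquigarrow x$.

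Strongly Lyapunov functions are Lyapunov. The class $\alpha$ is *quasi-Lyapunov* if, for one (equivalently, every) continuous equivariant $u$, there are $C,\varepsilon>0$ such that $u(y)\le u(x)+C$ whenever an $\varepsilon$-pseudo-orbit goes from $x$ to $y$.

**Theorem 1** (Marty).

**(a)** *If $\alpha$ is quasi-Lyapunov, there is an equivariant strongly Lyapunov function $f\colon N\to\mathbb R$ such that $f(R)$ has Lebesgue measure zero.*

**(b)** *If moreover $M$ is smooth and $\varphi$ is generated by a continuous, uniquely integrable vector field $X$, then $f$ can be chosen smooth, with $df(X)<0$ outside $R$.*

**(c)** *Conversely, if $\alpha$ is integral and some equivariant function is Lyapunov or pre-Lyapunov, then $\alpha$ is quasi-Lyapunov.*

This contains both equivariant spectral decomposition theorems in the introduction of [M], and their strong forms [M, Theorems 4.1 and 5.22]. When $\Gamma=n\mathbb Z$ with $n\geq1$, dividing $f$ by $n$ gives the $\mathbb Z$-equivariant formulation.

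### Previous work

The case $\alpha=0$ is Conley's theorem [C], whose smooth version for continuous vector fields is due to Fathi and Pageault [FP]. Farber, Kappeler, Latschev and Zehnder [FKLZ1, FKLZ2] introduced the set $\pi(R)$. They characterized the existence of Lyapunov 1-forms in the class $\alpha$ when this set is isolated in the chain recurrent set of $M$.

To my knowledge, the only proof of Theorem 1 is Marty's. For integral classes, it compactifies $N$ and sums translates of Conley's attractor–repeller functions, smoothed by means of [FP]. The real case needs four more ingredients:

- a surgery on pseudo-orbits;
- approximation by rational quasi-Lyapunov classes;
- a theorem on the faces of the cone of quasi-Lyapunov classes;
- an inductive construction of a Cantor set that avoids the nonzero elements of a dense subgroup of $\mathbb R$.

### What is new

The contribution is the proof. It uses none of the machinery above and does not assume Conley's theorem. Part (a) is proved in Section 3, with no distinction between integral and real classes, from partitions of unity and Baire's theorem. Section 4 proves (b) without quoting a smoothing theorem, and Section 5 proves (c). Marty's theorem on faces is no longer needed. We recover it in Section 6 as a by-product.

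Several individual devices are known. Longest-path potentials are classical (Bellman, Ford). Finite graphs are used to study chain recurrence and Lyapunov functions in [KMV], and their simple cycles appear in [M, Section 2]. Averaging over unit time is used in [P]. Enlarging a vector field before smoothing is a standard idea; see [BS].

## 2. Chains

Rescale time so that $T=1$. Since $M$ is compact, small closed balls of $N$ are compact, and the flow is uniformly continuous on $I\times N$ for every bounded interval $I$. Likewise, every continuous equivariant $u$ is uniformly continuous, and $u\circ\varphi_t-u$ is bounded for $t\in I$. All scales $\varepsilon,\delta,r,\kappa$ below are tacitly small.

An *$\varepsilon$-step* is a pair $(x,y)$ with $d(\varphi_tx,y)<\varepsilon$ for some $t\in[1,2]$. An *$\varepsilon$-chain* is a nonempty finite sequence of consecutive $\varepsilon$-steps. Write $x\to_\varepsilon y$ if an $\varepsilon$-chain goes from $x$ to $y$, and $x\to_0y$ if this holds for all $\varepsilon>0$. Uniform continuity gives three standard facts.

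- **(C1)** For every $\varepsilon>0$ there is $r>0$ such that $x\to_ry$, $d(x,x')<r$ and $d(y,y')<r$ imply $x'\to_\varepsilon y'$.
- **(C2)** If $x\to_0y$, then $\varphi_sx\to_0\varphi_sy$ for all $s\in\mathbb R$.
- **(C3)** $x\rightsquigarrow y$ if and only if $x\to_0y$ or $y=\varphi_tx$ for some $t>0$.

For (C1), replace the endpoints of the chain. For (C2), apply $\varphi_s$ to the chain. For (C3), an $\varepsilon$-chain gives an $\varepsilon$-pseudo-orbit with the same ends: redirect its last jump to $\varphi_{-s}y$ for a tiny $s>0$. Conversely, an arc of duration at least $1$ splits into steps. If an $\varepsilon$-pseudo-orbit with several arcs ends with an arc of duration $s<1$, drop that arc, prolong the previous one by $s$, and jump to $y$. The size of this jump tends to $0$ with $\varepsilon$.

In particular $R=\{x:x\to_0x\}$, and $R$ is closed and invariant.

A quasi-Lyapunov class satisfies the following condition.

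- **(Q)** There is $\varepsilon_0>0$ such that $x\to_{\varepsilon_0}\gamma x$ implies $\gamma\le0$.

Indeed, concatenating translates of the chain gives $x\to_{\varepsilon_0}(n\gamma)x$, so $n\gamma\le C$ for all $n\ge1$. Sections 3 and 4 assume only (Q).

## 3. Proof of (a)

### Step 1. The theorem for graphs

**Lemma 2.** *Let $\Gamma$ act on a directed graph, freely on the vertices, with finitely many orbits of vertices and of edges. Suppose that a path from $v$ to $\gamma v$ exists only if $\gamma\le0$. Then there is an equivariant real function $p$ on the vertices that is non-increasing along edges and takes different values on different strongly connected components.*

*Proof.* Collapse each strongly connected component to a vertex and delete its internal edges. The action is still free: if $v$ and $\gamma v$ lie in one component, then $\gamma\le0$ and $-\gamma\le0$. The new graph has no cycles, so a nonempty path from $v$ to $\gamma v$ now forces $\gamma<0$.

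Choose any equivariant function $u$ on the vertices, and give the edge $(v,w)$ the weight $u(w)-u(v)+\eta$. The weights descend to the finite quotient graph. For $\eta=0$, each of its finitely many simple cycles has negative weight. Fix $\eta>0$ so small that this remains true. Deleting simple cycles from a path then increases its weight, so path weights are bounded above. Put
$$p(v)=u(v)+\sup\{\text{weights of paths starting at }v\},$$
allowing the empty path. Then $p$ is equivariant, and $p(v)\ge p(w)+\eta$ for every edge $(v,w)$.

Finally, add to $p$ a constant from $[0,\eta)$ on each orbit, so that different orbits map to different cosets of the countable group $\Gamma$. Now $p$ is injective and still decreases along edges. ∎

### Step 2. Interpolation

**Lemma 3.** *For every $\varepsilon>0$ there are $\delta>0$ and a continuous equivariant $g\colon N\to\mathbb R$ such that:*

*(i) if $x\to_\delta y$, then $g(x)\ge g(y)$;*

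*(ii) if $g(x)=g(y)$, and either $x\to_0y$ or $x,y\in R$, then $y\to_\varepsilon x$.*

*Proof.* We may assume $\varepsilon\le\varepsilon_0$. Let $\delta$ be the number $r$ of (C1). Lift a fine finite partition of unity on $M$ to a locally finite partition of unity $(\rho_v)_{v\in V}$ on $N$, such that the sets $U_v=\{\rho_v>0\}$ are nonempty and have diameter less than $\delta$. The group $\Gamma$ acts freely on $V$, with finitely many orbits.

Draw an edge from $v$ to $w$ if some $\delta$-step goes from $U_v$ to $U_w$. By local finiteness, finitely many edges leave each vertex. By (C1), an edge $(v,w)$ gives an $\varepsilon$-chain from every point of $U_v$ to every point of $U_w$. Hence, for $x\in U_v$ and $y\in U_w$,
$$x\to_\delta y\ \Longrightarrow\ \text{there is a nonempty path from $v$ to $w$}\ \Longrightarrow\ x\to_\varepsilon y.\tag{1}$$
By (1) and (Q), Lemma 2 applies. Put $g=\sum_vp(v)\rho_v$. This function is continuous and equivariant, and
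$$g(x)-g(y)=\sum_{v,w}\rho_v(x)\rho_w(y)\,\bigl(p(v)-p(w)\bigr).$$
If $x\to_\delta y$, every term is nonnegative, which proves (i). If in addition $g(x)=g(y)$, then $p(v)=p(w)$ whenever $x\in U_v$ and $y\in U_w$. Taking $y=x$ shows that $g=p(v)$ on $R\cap U_v$.

In either case of (ii), choose $U_v\ni x$ and $U_w\ni y$. We have just seen that $p(v)=p(w)$, so $v$ and $w$ lie in one strongly connected component. By (1), this component contains a nonempty path, from $v$ to $w$ or from $v$ to $v$. So it contains a nonempty path from $w$ to $v$, and (1) gives $y\to_\varepsilon x$. ∎

By (i) and (C1), there is $r>0$ such that
$$x\to_0y,\quad d(x,x')<r,\quad d(y,y')<r\quad\Longrightarrow\quad g(x')\ge g(y').\tag{2}$$
Taking $x=y$ shows that *$g$ is constant on the $r$-ball about each point of $R$*. It is therefore constant along each orbit in $R$.

### Step 3. Averaging

**Lemma 4.** *There are equivariant pre-Lyapunov functions $f_1,f_2,\dots$, each locally constant on $R$, with the following property.*

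- **(S)** *If $f_n(x)=f_n(y)$ for all $n$, and either $x\rightsquigarrow y$ or $x,y\in R$, then $y\rightsquigarrow x$.*

*Proof.* Take $g_n$ from Lemma 3 with $\varepsilon=1/n$, and put
$$f_n(x)=\int_0^1g_n(\varphi_sx)\,ds.$$
Then $f_n$ is continuous and equivariant. On $R$ it equals $g_n$, so its restriction to $R$ is locally constant. Its derivative along the flow is
$$\dot f_n=g_n\circ\varphi_1-g_n\le0.$$
If $\dot f_n(x)=0$ for all $n$, then (ii) gives $\varphi_1x\to_0x$, so $x\in R$. Thus
$$\text{for every }x\notin R\text{ there is }n\text{ with }\dot f_n(x)<0.\tag{3}$$

If $x\to_0y$, then $g_n(\varphi_sx)\ge g_n(\varphi_sy)$ for all $s$, by (C2). So $f_n(x)\ge f_n(y)$, with equality only if $g_n(x)=g_n(y)$. By (C3), $f_n$ is pre-Lyapunov.

Property (S) now follows from (ii) when $x\to_0y$ or $x,y\in R$. The remaining case is $y=\varphi_tx$ with $t>0$. Then $\dot f_n(x)=0$ for all $n$, so $x,y\in R$ by (3). ∎

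### Step 4. A generic convex combination

Each difference $f_n-f_1$ descends to $M$. Put $L_n=1+\|f_n-f_1\|_\infty$, and let
$$A=\Bigl\{(a_n)_{n\ge1}:\ a_n\ge0,\ \sum a_n=1,\ \sum L_na_n<\infty\Bigr\},$$
with the complete metric $\sum L_n|a_n-b_n|$. For $a\in A$, the function
$$f_a=\sum a_nf_n=f_1+\sum a_n(f_n-f_1)$$
is continuous, equivariant and pre-Lyapunov. It depends continuously on $a$ in the uniform distance.

Finitely supported sequences are dense in $A$. For such a sequence $a$, the function $f_a$ is locally constant on $R$, so it takes finitely many values on each compact subset of $R$.

Write $R$ as an increasing union of compact sets $K_1,K_2,\dots$. For all $k,n\ge1$, each of the following conditions defines an open dense subset of $A$:

1. $a_n>0$;
2. $f_a(K_k)$ has measure less than $1/k$;
3. $f_a(x)\ne f_a(y)$ on the set $Z=\{(x,y)\in K_k\times K_k: f_n(x)\ne f_n(y)\}$.

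This is clear for condition 1. Condition 2 is open because a small neighbourhood of the compact set $f_a(K_k)$ still has measure less than $1/k$. It is dense because it holds for finitely supported $a$.

Condition 3 is open because $Z$ is compact, $f_n$ being locally constant on $R$. For density, let $a$ be finitely supported. The differences $f_a(x)-f_a(y)$ and $f_n(x)-f_n(y)$ take finitely many values on $Z$, and the second never vanishes. So $(1-t)f_a+tf_n$ satisfies condition 3 for all but finitely many $t\in[0,1]$.

By Baire's theorem, some $f=f_a$ satisfies all these conditions. By (S) and condition 1, $f(x)>f(y)$ whenever $x\rightsquigarrow y$ and $y\not\rightsquigarrow x$. By (S) and condition 3, $f$ takes different values on different recurrence classes. By condition 2, $f(R)$ has measure zero. This proves (a). ∎

## 4. Proof of (b)

It suffices to find *smooth* functions $f_n$ satisfying Lemma 4 and (3). Indeed, run Step 4 with $L_n=1+\|f_n-f_1\|_{C^n(M)}$. The series for $f$ then converges with all its derivatives, and $df(X)=\sum a_n\,df_n(X)$ is negative outside $R$.

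If the flow is smooth, a smooth partition of unity in Lemma 3 already makes the $f_n$ smooth. In general, replace each $f_n$ by the sequence of approximations below, and enumerate the resulting countable family. Properties (S) and (3) persist.

**Lemma 5.** *Let $g$ be as in Lemma 3, and let $h=\int_0^1g\circ\varphi_s\,ds$. There are smooth equivariant pre-Lyapunov functions $h_k$, equal to $h$ on $R$, such that $h_k\to h$ and $\limsup dh_k(X)\le\dot h$ pointwise.*

*Proof.* Lift a Riemannian metric from $M$ to $N$. A *$\kappa$-curve* is a piecewise $C^1$ curve $c\colon[0,\infty)\to N$ whose one-sided derivatives satisfy $|c'-X(c)|<\kappa$. As $\kappa\to0$,
$$\sup\{d(c(s),\varphi_sc(0)):\ c\text{ a $\kappa$-curve},\ 0\le s\le1\}\longrightarrow0.\tag{4}$$
Otherwise, after translating the starting points into a compact set, the Arzelà–Ascoli theorem would give an integral curve of $X$ that is not an orbit arc.

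*A robust version of $h$.* Put
$$H(x)=\sup\Bigl\{\int_0^1g(c(s))\,ds:\ c\text{ a $\kappa$-curve with }c(0)=x\Bigr\}.$$
This function is equivariant and locally bounded. On the interior of $N$ it is lower semicontinuous, hence Borel, because a $\kappa$-curve can be perturbed to start at any nearby point.

For small $\kappa$, (2) and (4) show that every $\kappa$-curve satisfies
$$g(c(s+1))-g(c(s))\le\mu(c(s)),\qquad\text{where }\mu=\min(0,\dot h+\omega)$$
and $\omega$ is a constant that tends to $0$ with $\kappa$. Fix a $\kappa$-curve $c$ and $t>0$. Let $b$ be $c|_{[0,t]}$ followed by any $\kappa$-curve starting at $c(t)$. Then
$$\int_t^{t+1}g(b(s))\,ds-\int_0^1g(b(s))\,ds=\int_0^t\bigl(g(b(s+1))-g(b(s))\bigr)\,ds\le\int_0^t\mu(c(s))\,ds.$$
Taking the supremum over $b$ gives
$$H(c(t))\le H(c(0))+\int_0^t\mu(c(s))\,ds.\tag{5}$$

*Mollification.* Embed $M$ in some $\mathbb R^\ell$. Using a collar, choose a smooth map $j\colon M\to\operatorname{int}M$ that is $C^1$-close to the identity; if $\partial M=\emptyset$, take $j=\mathrm{id}$. Let $P$ be the normal projection onto $\operatorname{int}M$, defined near $j(M)$, and put $\Psi_z(x)=P(j(x)+z)$.

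Choose $j$ close enough to the identity, and then a small enough ball $B\subset\mathbb R^\ell$ about $0$. The maps $\Psi_z$, $z\in B$, are then so $C^1$-close to the identity that they lift to maps of $N$ which commute with $\Gamma$, move points by less than $\kappa$, and send orbits to $\kappa$-curves. For a smooth probability density $\theta$ supported in $B$, put
$$h^\kappa(x)=\int H(\Psi_zx)\,\theta(z)\,dz.$$
This function is equivariant. It is smooth, since locally it equals $\int H(P(w))\,\theta(w-j(x))\,dw$. Applying (5) to the curves $s\mapsto\Psi_z(\varphi_sx)$ gives
$$dh^\kappa(X)(x)\le\int\mu(\Psi_zx)\,\theta(z)\,dz.$$
The right side is nonpositive and tends to $\dot h(x)$ as $\kappa\to0$.

By (4), for the $\kappa$-curves $c$ starting at the points $\Psi_zx$, the distance $d(c(s),\varphi_sx)$ tends to $0$ with $\kappa$, uniformly in $x$, $c$ and $s\in[0,1]$. Hence $h^\kappa\to h$. Once this distance is less than $r$, (2) and (C2) show that $h^\kappa=g=h$ on $R$, and that $h^\kappa(x)\ge h^\kappa(y)$ whenever $x\to_0y$. By (C3), $h^\kappa$ is then pre-Lyapunov. Let $\kappa$ run through a sequence tending to $0$. ∎

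## 5. Proof of (c)

First, (Q) implies that $\alpha$ is quasi-Lyapunov, for any real class. Indeed, a $\delta$-pseudo-orbit consists of $\delta$-steps followed by at most one arc of duration less than $1$. So the function $g$ of Lemma 3 increases along it by at most a constant.

Now let $\alpha$ be integral, let $f$ be continuous and equivariant, and suppose that (Q) fails. Since $\Gamma$ is discrete, $f$ is proper. For every $\varepsilon$ there are $x$ and $\gamma>0$ with $x\to_\varepsilon\gamma x$. Repeating this chain, we can make $f$ increase as much as we like, starting from any translate of $x$. We show that $f$ is neither pre-Lyapunov nor Lyapunov.

**$f$ is not pre-Lyapunov.** For $\varepsilon=1/n$, start such a chain at a point $x_n$ of a fixed compact set. Stop at its first point $y_n$ with $f(y_n)\ge f(x_n)+1$. One step changes $f$ by a bounded amount, so the $y_n$ also stay in a compact set. A limit point $(x,y)$ of $(x_n,y_n)$ satisfies $f(y)\ge f(x)+1$, while $x\to_0y$ by (C1).

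**$f$ is not Lyapunov.** Suppose that it is. We first show that $f(R)\ne\mathbb R$. For fixed $\varepsilon$, the relation $x\to_\varepsilon y\to_\varepsilon x$ is an equivalence relation on $R$. By (C1) its classes are open in $R$, hence also closed. They are therefore unions of orbits, and by (C3) unions of recurrence classes. Since $f$ is proper and separates recurrence classes, it maps such a class and its complement in $R$ to disjoint closed sets.

If $f(R)=\mathbb R$, connectedness forces a single class for every $\varepsilon$. Then $R$ is one recurrence class and $f$ is constant on it, which is absurd.

So we can choose $\lambda\notin f(R)$. The function $f$ is strictly decreasing on every orbit that meets $f^{-1}(\lambda)$. Hence $f(\varphi_tx)<\lambda$ whenever $f(x)\le\lambda$ and $t\in[1,2]$. The supremum of these values is also less than $\lambda$, because $f$ is proper and $f\circ\varphi_t-f$ is bounded. For small $\varepsilon$, therefore, no $\varepsilon$-chain leaves $\{f\le\lambda\}$. This contradicts the existence of the chains above, and completes the proof of Theorem 1. ∎

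## 6. A by-product: dependence on the class

This section is not needed for Theorem 1. It recovers the remaining main result of [M], Theorem 5.16. We follow Marty's outline, with (1) and (2) replacing pseudo-orbit surgery and rational approximation.

Write $R_\alpha=\pi(R)$; this set is compact and invariant. An *$\varepsilon$-loop* is a closed $\varepsilon$-chain in $M$, together with the times of its steps. For small $\varepsilon$ it lifts to the maximal abelian cover, and so has a homology class. The set $R_\alpha$ consists of the points that lie, for every $\varepsilon$, on an $\varepsilon$-loop on which $\alpha$ vanishes. Condition (Q) says that $\alpha\le0$ on all $\varepsilon$-loops for some $\varepsilon$. So the quasi-Lyapunov classes form a convex cone $\mathcal C$.

The *open faces* of $\mathcal C$ are its maximal relatively open convex subsets. They partition $\mathcal C$, and every relatively open convex subset of $\mathcal C$ lies in one of them [R, Theorem 18.2]. In particular they are cones. Let $F_\alpha$ be the open face containing $\alpha$.

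**Theorem 6** (Marty). *For $\alpha,\beta\in\mathcal C$, the following are equivalent:*

*(i) $R_\alpha\subset R_\beta$;*

*(ii) $\alpha-t\beta\in\mathcal C$ for some $t>0$;*

*(iii) $\beta\in\overline{F_\alpha}$.*

*Consequently $R_\alpha$ depends only on the open face $F=F_\alpha$. Writing it as $R_F$, we have $R_F\subset R_{F'}$ if and only if $F'\subset\overline F$, and different open faces give different sets.*

*Proof.* (ii)⇒(i). For small $\varepsilon$, every $\varepsilon$-loop satisfies $\alpha\le t\beta\le0$. So $\beta$ vanishes on it if $\alpha$ does.

(i)⇒(ii). By (C1) and compactness, the points of the $\varepsilon$-loops with $\alpha=0$ approach $R_\alpha\subset R_\beta$ uniformly as $\varepsilon\to0$. Lift such a loop to the cover associated with $\beta$, and take $g$ and $r$ as in (2) for $\beta$. For small $\varepsilon$, each step $(x,y)$ has $x$ within $r$ of a recurrent point $z$, and $y$ within $r$ of some $\varphi_sz$. Then $g(x)=g(z)=g(\varphi_sz)=g(y)$. So $\beta$ vanishes on the loop.

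Fix such an $\varepsilon$, small enough that $\alpha\le0$ on all $\varepsilon$-loops. Build the graph of Lemma 3 on the maximal abelian cover. By (1), the class of a $\delta$-loop is a sum of classes of simple cycles of the finite quotient graph, and each of these is the class of an $\varepsilon$-loop. On each of these finitely many classes, either $\alpha<0$ or $\alpha=\beta=0$. Hence, for small $t>0$, we have $\alpha-t\beta\le0$ on all $\delta$-loops.

(ii)⇒(iii). The relatively open convex set $\{\alpha+s\beta:s>-t\}$ lies in $\mathcal C$ and contains $\alpha$, so it lies in $F_\alpha$. Divide by $s$ and let $s\to\infty$.

(iii)⇒(ii). The face $F_\alpha$ is open in its linear span, which contains $\beta$.

The remaining assertions follow, since a relatively open convex set is the relative interior of its closure. ∎
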